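\documentclass[aps,prx,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\PT}{{\cal PT}}
\newcommand{\RT}{{\cal RT}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Thresholdless Parity-Time Symmetry Breaking without Degeneracy:
the Role of High Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the entire spectrum of a closed cavity can stay real under
weak gain and loss. Ge and Stone found that it cannot when degenerate modes
are coupled. They argued that degeneracy is necessary for this outcome and
that discrete symmetries can prevent it. We prove that the loss of the
threshold requires neither degeneracy nor a generic profile. Our tool is a
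sharp inequality, valid for any number of interacting modes, which bounds the
threshold by the second-order shift of any single level. For a piecewise
constant medium of any shape and dimension, the spectrum is complex at every
gain strength outside a set of Hausdorff dimension zero. In a uniform
rectangle the threshold vanishes for every nonzero bounded profile. In a
uniform disk or sphere it vanishes under an explicit condition on the gain
along closed rays, which the symmetry-protected disks of Ge and Stone satisfy.
In the disk, the threshold of the modes with wave number below $K$ is
$O(K^{-7/3})$ along a sequence $K\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

A wave system with balanced gain and loss can have real eigenfrequencies
although it is not hermitian \cite{Bender}. In the usual parity-time ($\PT$)
transition they stay real up to a threshold strength of gain and loss, where
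two of them meet at an exceptional point (EP). Ge and Stone \cite{GS} examined
this transition for the Helmholtz equation in a disk and a sphere, and found
that the threshold is zero when the perturbation couples degenerate modes.
They stated, without claiming a rigorous proof, that degeneracy is also
necessary. They further concluded that a symmetry which decouples all
degenerate modes restores a finite threshold for the entire spectrum. One such
symmetry of the disk is $\RT$, where ${\cal R}$ is rotation by $\pi$.

Several related results are rigorous. Caliceti, Graffi and Sj\"ostrand
\cite{CGS} proved that a coupled pair of degenerate or nearly degenerate
levels becomes complex if it is well isolated from all other levels. Trace
identities force complex eigenvalues in finite chains at strong gain
\cite{PZK}. In one dimension, piecewise constant complex coefficients can
place the eigenvalues along several lines \cite{Davies}. On closed manifolds,
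Sj\"ostrand \cite{SjPT} showed that a $\PT$-symmetric operator with non-real
principal symbol almost surely has many complex eigenvalues once a random
potential is added. For oscillator models, numerical work has been read both
for \cite{BW} and against \cite{AFG} a finite threshold. To our knowledge,
these methods do not decide the question for the protected cavities of
Ref.~\cite{GS}, where the medium is prescribed and the levels are not isolated.

Here we derive an exact multimode bound on the threshold that needs no
isolation of levels (Theorem~\ref{th:bound}). We use it to show that the
threshold of the entire spectrum is zero for all piecewise constant media
(Theorem~\ref{th:step}), for all profiles in a rectangle
(Theorem~\ref{th:rect}), and for a large explicit class of profiles in the
disk and the sphere (Theorems~\ref{th:disk} and \ref{th:ball}). Thresholdless
breaking is therefore much more general than was found in Ref.~\cite{GS}, and
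the protection described there is not uniform in frequency. None of our
results assumes a spatial symmetry, so they apply to $\PT$, to $\RT$ and to
all the generalized point groups of that work.

\section{Role of high frequencies: a qualitative argument}

We consider a bounded open set $\Omega\subset\mathbb R^d$ and the Dirichlet
problem
\begin{equation}
-\nabla^2\psi=k^2\,[\epsilon(\vec r)+s\,g(\vec r)]\,\psi . \label{eq:H}
\end{equation}
Gain and loss of strength $\tau\ge0$ correspond to $s=i\tau$. The functions
$\epsilon$ and $g$ are real, bounded and measurable, and $\epsilon$ is bounded
below by a positive constant. We scale $\tau$ so that
$\operatorname{ess\,sup}|g|/\epsilon=1$. At $s=0$ the eigenvalues $k^2$ are
$\lambda_1\le\lambda_2\le\cdots$, with modes $\varphi_j$ and couplings
$G_{jl}$:
\begin{equation}
\int\epsilon\,\varphi_j^*\varphi_l=\delta_{jl},\qquad
G_{jl}=\int g\,\varphi_j^*\varphi_l .
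\end{equation}
Our scaling gives $\|G\|\le1$, and hence $\sum_l|G_{jl}|^2\le1$.

We define the threshold $\tau_c$ as the supremum of those $\tau_0$ for which
every $k^2$ is real at all $\tau\in[0,\tau_0]$. Imposing this only on
eigenvalues with $|k|\le K$ defines $\tau_c(K)\ge\tau_c$. Thus $\tau_c=0$
means that complex eigenvalues occur at arbitrarily small values of $\tau$.

Two modes with $G_{jj}=G_{ll}=0$, taken alone, reach their EP at \cite{GS}
\begin{equation}
\tau=\frac{|\lambda_l-\lambda_j|}{2|G_{jl}|\sqrt{\lambda_j\lambda_l}} .
\label{eq:two}
\end{equation}
This involves the \emph{relative} level spacing, which tends to zero at high
frequency, while the coupling need not. Each mode may then have a positive
threshold although the infimum of these thresholds is zero.

This argument is only heuristic. Other modes also interact with the pair, and
Ref.~\cite{GS} shows that one extra mode can make a complex pair real again.
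To control all modes at once we let $s$ be complex. For real $s$,
Eq.~(\ref{eq:H}) describes a hermitian change of the dielectric function, and
levels that attract under gain and loss now repel. We will show that a real
spectrum on a segment of the imaginary $s$ axis limits how fast \emph{any}
level can move for real $s$. To prove symmetry breaking it then suffices to
find hermitian levels that move too fast.

\section{Quantitative study of a general cavity}

\subsection{Multimode coupling: a sharp bound on the threshold}

Give $H^1_0(\Omega)$ the inner product $\int\nabla u^*\cdot\nabla v$, and
define compact self-adjoint operators by
$\langle u,Av\rangle=\int\epsilon u^*v$ and $\langle u,Bv\rangle=\int gu^*v$.
The numbers $\mu=k^{-2}$ are the nonzero eigenvalues of
\begin{equation}
T(s)=A+sB,\qquad A>0,\qquad -A\le B\le A . \label{eq:T}
\end{equation}
Below, eigenvalues of $T$ are always understood to be nonzero. The operator
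$A$ has eigenvalues $\mu_j=1/\lambda_j$, and $B=A^{1/2}GA^{1/2}$ in its
eigenbasis. This subsection and the next use only compactness and
Eq.~(\ref{eq:T}), so they also apply to finite coupled-mode models.

Taking the expectation of $T(s)$ in an eigenfunction $\psi$ shows that $\mu$
is a positive multiple of $1+s\Gamma$, where
\begin{equation}
\Gamma=\frac{\int g|\psi|^2}{\int\epsilon|\psi|^2}\in[-1,1].
\end{equation}
For $s$ in the upper half plane $\mathbb H$, with arguments in $(-\pi,\pi)$,
it follows that
\begin{equation}
\arg(1-s)\le\arg\mu\le\arg(1+s). \label{eq:sector}
\end{equation}
We improve this estimate with two standard facts \cite{Ransford}. The first is
Vesentini's theorem \cite{Vesentini}: the logarithm of the spectral radius of
a holomorphic matrix function is subharmonic. The second is the extended
maximum principle: a subharmonic function on a domain in $\mathbb H$ is
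nonpositive if it is bounded above and has nonpositive upper limits at all but
finitely many boundary points.

\begin{lemma}\label{lem:max}
Let $F\subset[0,\infty)$ be compact, and let $h$ be bounded and harmonic on
$V=\mathbb H\setminus iF$. Suppose that $h$ has the same boundary values as
$\arg(1+s)$ on $\mathbb R\setminus\{-1,0\}$. Suppose also that for each
$\tau>0$ in $F$, all eigenvalues of $T(i\tau)$ satisfy
$\arg\mu\le\liminf_{s\to i\tau}h(s)$. Then $\arg\mu\le h(s)$ for all
eigenvalues of $T(s)$ and all $s\in V$.
\end{lemma}

\begin{pf}
Fix $\eta>0$ and $D>\sup|h|$. Let $u(s)$ be the largest of $-D$ and the
numbers
\[
\arg\mu+\eta\log\frac{|\mu|}{2\|A\|\,|s+i|},
\]
where $\mu$ runs over the eigenvalues of $T(s)$. The logarithm is negative, so
$u\le\arg(1+s)$ on $\mathbb H$.

Near a given $s_0\in\mathbb H$, eigenvalues inside a small circle about $0$ do
not contribute to $u$. Choose the circle to avoid the spectrum of $T(s_0)$. By
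Riesz projection \cite{Kato}, the eigenvalues outside it are those of a finite
holomorphic matrix $M(s)$, and they avoid $(-\infty,0]$ by
Eq.~(\ref{eq:sector}). The maximum of $\arg\mu+\eta\log|\mu|$ over them is the
logarithm of the spectral radius of $\exp[(\eta-i)\log M(s)]$. Since
$\log|s+i|$ is harmonic, $u$ is continuous and subharmonic on $\mathbb H$.

The hypotheses now give $\limsup(u-h)\le0$ at every boundary point of $V$
other than $-1$, $0$ and $\infty$. Hence $u\le h$ on $V$, and we let
$\eta\to0$ for each fixed eigenvalue.
\end{pf}

Define the level curvatures
\begin{equation}
\kappa_j=\sum_{l:\,\lambda_l\ne\lambda_j}
\frac{\lambda_j\,|G_{jl}|^2}{\lambda_l-\lambda_j}. \label{eq:kappa}
\end{equation}
A simple level with $G_{jj}=0$ moves as
$k^2=\lambda_j(1+\kappa_j\tau^2+\cdots)$.

\begin{theorem}\label{th:bound}
Suppose the spectrum is real for $0\le\tau\le\tau_0$, where $\tau_0>0$. Put
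\begin{equation}
\sigma(s)=\sqrt{\frac{s^2+\tau_0^2}{1+\tau_0^2}},\qquad
\sigma_0=\frac{\tau_0}{\sqrt{1+\tau_0^2}},
\end{equation}
with the branch that maps $V=\mathbb H\setminus i[0,\tau_0]$ onto $\mathbb H$.

(a) For $s\in V$, every eigenvalue obeys
$\arg(1-\sigma)\le\arg\mu\le\arg(1+\sigma)$.

(b) $G_{jl}=0$ whenever $\lambda_j=\lambda_l$. Moreover
$|1+2\kappa_j|\le1/\sigma_0$ for every $j$, that is,
\begin{equation}
4\,\tau_0^2\,\kappa_j(1+\kappa_j)\le1 . \label{eq:main}
\end{equation}

(c) Whenever $\lambda_N<\lambda_{N+1}$,
\begin{equation}
\sum_{j\le N<l}\frac{\lambda_j|G_{jl}|^2}{\lambda_l-\lambda_j}
\le\frac{N}{2\sigma_0}. \label{eq:sum}
\end{equation}
\end{theorem}

\begin{pf}
(a) The map $\sigma$ fixes $\pm1$, is increasing on the real axis, and sends
the two sides of the slit into $[-\sigma_0,\sigma_0]$. Thus $h=\arg(1+\sigma)$
equals $\pi$ on $(-\infty,-1)$ and vanishes on the rest of the boundary. On
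the slit the eigenvalues are real, hence positive by Eq.~(\ref{eq:sector}).
Lemma~\ref{lem:max} gives the upper bound. The substitution $B\to-B$,
$s\to-s^*$ turns $T(s)$ into its adjoint and gives the lower bound.

(b) By Rellich's theorem \cite{Kato}, the eigenvalues issuing from $\mu_j$
form analytic branches $\mu(s)$, which are real for real $s$. Apply (a) at
$s+iy$ with small $s>0$, divide by $y$, and let $y\downarrow0$. This gives
\begin{equation}
-\frac{\sigma'}{1-\sigma}\le\frac{\mu'}{\mu}\le\frac{\sigma'}{1+\sigma},
\qquad \sigma'=\frac{(1-\sigma_0^2)\,s}{\sigma}. \label{eq:vel}
\end{equation}
Hence $\mu'(0)=0$ on every branch. The numbers $\mu'(0)/\mu_j$ are the
eigenvalues of the block of $G$ on this eigenspace, so the block vanishes.

Write $\mu=\mu_j(1+\kappa s^2+\cdots)$. Dividing Eq.~(\ref{eq:vel}) by $s$ and
letting $s\downarrow0$ gives $-1/\sigma_0-1\le2\kappa\le1/\sigma_0-1$. By
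second-order perturbation theory, the values of $\kappa$ are the eigenvalues
of the hermitian matrix
$\sum_{\lambda_l\ne\lambda_j}G_{ml}G_{lm'}\,\mu_l/(\mu_j-\mu_l)$ on the
eigenspace. As $\kappa_j$ is a diagonal entry of this matrix, it obeys the
same bounds.

(c) Sum $\kappa_j\le(1/\sigma_0-1)/2$ over $j\le N$. The two terms belonging
to a pair $j,l\le N$ add up to $-|G_{jl}|^2$, so such pairs contribute at
least $-N/2$ in total. The remaining terms form the left side of
Eq.~(\ref{eq:sum}).
\end{pf}

Parts (a) and (b) are sharp. For two modes with $G_{12}=1$ and
$G_{11}=G_{22}=0$, take $\tau_0$ from Eq.~(\ref{eq:two}). Then
$\mu=\frac12(\mu_1+\mu_2)(1\pm\sigma)$, and equality holds in both parts. So
Eq.~(\ref{eq:main}) extends the two-mode formula to an exact inequality for
any number of modes.

The first assertion of (b) is the degeneracy criterion of
Refs.~\cite{GS,CGS}. The second adds a new criterion: \emph{unbounded
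curvatures imply $\tau_c=0$}. All terms in Eq.~(\ref{eq:sum}) are nonnegative,
so one may keep a single close pair and discard every other level. Part (a)
also limits the growth of all modes past the threshold:
\begin{equation}
\frac{|\im k^2|}{\re k^2}\le\sqrt{\frac{\tau^2-\tau_0^2}{1+\tau_0^2}}
\qquad(\tau>\tau_0).
\end{equation}

\subsection{Finite frequency range}

For the disk we will need a version that assumes nothing above a cutoff.

\begin{lemma}\label{lem:cut}
Let $\rho=(\lambda_{N+1}-\lambda_N)/[2(\lambda_{N+1}+\lambda_N)]$ and
$0<\tau_0\le\rho/2$. Suppose all eigenvalues with $|k|^2\le2\lambda_N$ are
real for $0\le\tau\le\tau_0$. Then for $j\le N$ we have
$|\kappa_j|\le2/\tau_0$, and $G_{jl}=0$ if $\lambda_l=\lambda_j$.
\end{lemma}

\begin{pf}
Suppose $T(s)\psi=\mu\psi$ and $\mu$ is not in the spectrum of $A$. Then
$v=A^{1/2}\psi$ satisfies $v=sA(\mu-A)^{-1}Gv$. Taking norms shows that every
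eigenvalue lies in one of the disks $|\mu-\mu_j|\le|s|\mu_j$. For $|s|<2\rho$
the first $N$ disks are separated from the others. They therefore contain $N$
eigenvalues, which are those of a holomorphic matrix. For $|s|\le\rho<1/2$
these eigenvalues have $|k|^2\le2\lambda_N$.

Let $u(s)$ be the largest $|\arg\mu|$ among them. As before, $u$ is continuous
and subharmonic. It vanishes on the real diameter of $|s|\le\rho$ and on
$i[0,\tau_0]$. On the upper semicircle, Eq.~(\ref{eq:sector}) gives $u\le2y$,
where $s=x+iy$.

Put $w=\sqrt{s^2+\tau_0^2}$ with $\im w\ge0$, and let $z=(\im w/y)^2$.
Separating $w^2$ into real and imaginary parts gives
$(1-z)(x^2/z+y^2)=\tau_0^2$. On the semicircle this implies
$1-z\le\tau_0^2/\rho^2\le1/4$, so $u\le4\im w$ there. By the maximum
principle, $u\le4\im w$ throughout the slit half disk. Approaching the real
axis gives $|\mu'/\mu|\le4|s|/\tau_0$ on each analytic branch. We conclude as
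in Theorem~\ref{th:bound}(b).
\end{pf}

\subsection{Absence of $\PT$ transitions in piecewise constant media}

Suppose $g/\epsilon$ takes finitely many values. Replacing $g$ by $-g$ only
conjugates the spectrum, so we may assume that the largest value is $1$. Both
parts of the following result then apply. We write $f_+=\max(f,0)$.

\begin{theorem}\label{th:step}
Let $U=\{g=\epsilon\}$ have positive measure, in any dimension $d\ge1$.

(a) The threshold satisfies
\begin{equation}
1+\tau_c^2\le
\left(\frac{\int_\Omega g_+^{d/2}}{\int_Ug^{d/2}}\right)^{4/d}.
\label{eq:plateau}
\end{equation}

(b) Suppose also that $g\le\gamma\epsilon$ outside $U$ for some $0<\gamma<1$.
Then for every $\tau>0$ outside a set of logarithmic capacity zero, the
supremum of $\Gamma$ over the modes is $1$. In particular, the spectrum is not
real at these $\tau$.
\end{theorem}

\begin{pf}
We use Weyl's law for a bounded real weight $m$ that may change sign
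\cite{BS}. It states that the number of Dirichlet eigenvalues of
$-\nabla^2\psi=\lambda m\psi$ in $(0,\Lambda]$ is
$c_d\Lambda^{d/2}\int m_+^{d/2}+o(\Lambda^{d/2})$, with $c_d>0$ depending only
on $d$. For $t>1$, the negative eigenvalues
$-\xi_1(t)\le-\xi_2(t)\le\cdots$ of $T(-t)$ therefore satisfy
\begin{equation}
\xi_j(t)\sim\left[\frac{c_dW(t)}{j}\right]^{2/d},\qquad
W(t)=\int_\Omega(tg-\epsilon)_+^{d/2}>0 . \label{eq:weyl}
\end{equation}
Each $\xi_j$ is continuous and piecewise analytic in $t$.

Let $h$ satisfy Lemma~\ref{lem:max}. It equals $\pi$ on $(-\infty,-1)$ and is
smooth up to this ray by reflection. On a negative analytic branch at $s=-t$
we have $\mu=\langle A\rangle-t\langle B\rangle<0$, so
$\mu'=\langle B\rangle>0$. The branch thus enters the upper half plane with
$s$, and $\arg\mu(s+iy)=\pi+y\mu'/\mu+O(y^2)$. Lemma~\ref{lem:max} gives
$\mu'/\mu\le\partial_yh$, that is, $d\log\xi_j/dt\ge-\partial_yh(-t)$.
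Integrating and letting $j\to\infty$, we obtain
\begin{equation}
\frac2d\log\frac{W(t_2)}{W(t_1)}\ge-\int_{t_1}^{t_2}\partial_yh(-t)\,dt
\qquad(1<t_1<t_2). \label{eq:W}
\end{equation}

(a) Let $0<\tau_0<\tau_c$ and $h=\arg(1+\sigma)$. The right side of
Eq.~(\ref{eq:W}) is $\log\{[\sigma(t_2)-1]/[\sigma(t_1)-1]\}$. We also have
$W(t_1)\ge(t_1-1)^{d/2}\int_Ug^{d/2}$ and
$W(t_2)\le t_2^{d/2}\int_\Omega g_+^{d/2}$. Hence
\[
\left(\frac{\int_\Omega g_+^{d/2}}{\int_Ug^{d/2}}\right)^{2/d}\ge
\frac{\sigma(t_2)-1}{t_2}\cdot\frac{t_1-1}{\sigma(t_1)-1}.
\]
As $t_2\to\infty$ and $t_1\downarrow1$, the two factors tend to
$(1+\tau_0^2)^{-1/2}$ and $1+\tau_0^2$. This proves Eq.~(\ref{eq:plateau}).

(b) Let $F_n$ be the set of $\tau\in[1/n,n]$ at which all eigenvalues obey
$\arg\mu\le\arctan\tau-1/n$. It is compact, because an eigenvalue that
violates this inequality persists under small changes of $\tau$.

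Suppose $F_n$ has positive capacity. The harmonic measure $\omega$ of $iF_n$
in $\mathbb H\setminus iF_n$ then satisfies $0<\omega\le1$ and vanishes on the
real axis \cite{Ransford}. By Hopf's lemma, $\partial_y\omega>0$ there. The
function $h=\arg(1+s)-\omega/n$ satisfies Lemma~\ref{lem:max}, and
$-\partial_yh(-t)>1/(t-1)$. The right side of Eq.~(\ref{eq:W}) is therefore
strictly larger than $\log[(t_2-1)/(t_1-1)]$.

For $1<t<1/\gamma$, however, $W(t)=(t-1)^{d/2}\int_U\epsilon^{d/2}$. In this
range the left side equals that logarithm, a contradiction. So each $F_n$ has
capacity zero, and so does their union. Outside the union
$\sup\arg\mu=\arctan\tau$. Since $\arg\mu=\arctan(\tau\Gamma)$, this means
$\sup\Gamma=1$.
\end{pf}

Sets of capacity zero have Hausdorff dimension zero. Thus a piecewise constant
cavity is in the broken phase at almost every gain strength. If $\Omega$ is
connected and $\Omega\setminus U$ contains a ball, unique continuation
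excludes $\Gamma=1$. There are then infinitely many complex eigenvalues, and
along a sequence of them the fraction of the intensity outside $U$ tends to
zero.

The theorem covers the disk made of uniform gain and loss halves, and every
disk of alternating uniform sectors, whatever its group ${\cal DT}_{2v}$ in
the classification of Ref.~\cite{GS}. More generally, the profile
$\epsilon\operatorname{sgn}g$ inherits all the symmetries of the pair
$(\epsilon,g)$. Hence \emph{no symmetry group, in any cavity, guarantees a
finite threshold for the entire spectrum}. The effect also survives smoothing.
If a profile $g=\pm\epsilon$ is rounded off in a thin layer,
Eq.~(\ref{eq:plateau}) bounds $\tau_c$ by a constant times the square root of
the volume of the layer.

\section{2D rectangle: arbitrary profiles}

In this and the next two sections $\epsilon$ is constant, and we rescale $k$
so that $\epsilon=1$. A rectangle with sides $L_1,L_2$ has the levels
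$\lambda_n=Q(n)=b_1n_1^2+b_2n_2^2$, where $b_i=\pi^2/L_i^2$ and $n_i\ge1$. If
$b_1/b_2$ is irrational, there is no degeneracy at all.

\begin{theorem}\label{th:rect}
In any uniform rectangle, $\tau_c=0$ for every nonzero bounded profile $g$.
\end{theorem}

\begin{pf}
Assume $\tau_c>0$. For $p\in\mathbb Z^2$, let $c_p$ be the mean value of
$g\cos(p_1\pi x/L_1)\cos(p_2\pi y/L_2)$. The sequence $c$ is square summable
and even in each index, and
\[
G_{n,n+p}=c_{p_1,p_2}-c_{2n_1+p_1,p_2}-c_{p_1,2n_2+p_2}
+c_{2n_1+p_1,2n_2+p_2}.
\]
Set $G_{n,n+p}=0$ if $n+p$ does not label a mode. Otherwise $2n_i+p_i>n_i$, so
the last three terms involve only tails of $c$. Hence $G_{n,n+p}\to c_p$ in
$\ell^2(\mathbb Z^2)$ as $n_1,n_2\to\infty$. There are three cases.

(i) \emph{Some $c_p\ne0$ with $p_1>0>p_2$, and $b_1/b_2$ is irrational.} The
spacing
\[
Q(n+p)-Q(n)=2b_1p_1n_1-2b_2|p_2|n_2+Q(p)
\]
is nonzero. By Kronecker's theorem it tends to zero along a sequence with
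$n_1,n_2\to\infty$. Keep only this pair in Eq.~(\ref{eq:sum}), with $N$ the
index of its lower level. Since $N=O(\lambda_n)$ and $G_{n,n+p}\to c_p\ne0$,
the inequality fails for large $n$.

(ii) \emph{Some $c_p\ne0$ with $p_1>0>p_2$, and $b_1/b_2$ is rational.} The
curvatures do not depend on the unit of length, so we take $b_1,b_2$ to be
integers. Let $v$ be the primitive lattice vector in the direction of $p$, and
put $n=m\,(b_2|v_2|,b_1v_1)$ with $m\to\infty$. Then
\[
Q(n+p')-Q(n)=2mb_1b_2\,(|v_2|p_1'+v_1p_2')+Q(p').
\]
This equals $Q(p')$ if $p'\in\mathbb Zv$, and it diverges otherwise. All
denominators in Eq.~(\ref{eq:kappa}) are nonzero integers, so the $\ell^2$
convergence gives
\[
\frac{\kappa_n}{\lambda_n}\to
\sum_{p'\in\mathbb Zv\setminus\{0\}}\frac{|c_{p'}|^2}{Q(p')}>0 .
\]
Thus $\kappa_n\to\infty$, contrary to Eq.~(\ref{eq:main}).

(iii) \emph{All $c_p$ with $p_1p_2\ne0$ vanish.} Then $g=g_1(x)+g_2(y)$. A
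constant $g$ has $G_{nn}\ne0$, which Theorem~\ref{th:bound}(b) excludes. We
may therefore assume that $g_1$ is not constant. The mode $n=(1,m)$ couples
only to the modes $(l,m)$ and $(1,l)$. The first family contributes
\[
\sum_{l\ge2}\frac{|(g_1)_{1l}|^2}{b_1(l^2-1)}
\]
to $\kappa_n/\lambda_n$, where $(g_1)_{1l}$ are matrix elements in the sine
basis. This number does not depend on $m$. It is positive, because
$g_1\sin(\pi x/L_1)$ is not a multiple of $\sin(\pi x/L_1)$. The second family
contributes $O(1/m)$, since $|l^2-m^2|\ge2m-1$ for $l\ne m$. Again
$\kappa_n\to\infty$.
\end{pf}

\section{2D disk: closed rays}

\subsection{Nearly degenerate pairs}

Fix integers $0<a<q/2$ and put $\alpha=\pi a/q$. In the unit disk, a ray whose
chords subtend the angle $2\alpha$ closes after $q$ reflections and $a$ turns.
Up to a phase, the average of $f(r)e^{iq\phi}$ along this ray is
\begin{equation}
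R_{q,a}[f]=\cot\alpha\int_0^\alpha
f\!\left(\frac{\cos\alpha}{\cos\phi}\right)
\frac{\cos q\phi}{\cos^2\phi}\,d\phi . \label{eq:R}
\end{equation}
Ray averages are known to govern the decay rates of damped waves
\cite{SjDamp}. Here they appear as couplings between very close levels. Let
$j_{\nu,n}$ be the $n$th positive zero of $J_\nu$, and let
$u_{\nu,n}(r)=\sqrt{2r}\,J_\nu(j_{\nu,n}r)/J_\nu'(j_{\nu,n})$, which has unit
norm in $L^2(0,1)$.

\begin{lemma}\label{lem:pair}
There is a sequence of pairs $(\nu,n)$ with integer $\nu\to\infty$ such that
$K=j_{\nu,n}$ and $\tilde K=j_{\nu+q,n-a}$ satisfy $\tilde K^2-K^2=O(1/K)$.
Along this sequence, for every bounded $f$,
\begin{equation}
\int_0^1f\,u_{\nu,n}\,u_{\nu+q,n-a}\,dr\to(-1)^aR_{q,a}[f].
\label{eq:lim}
\end{equation}
The same holds with $\nu\in\frac12+\mathbb Z$.
\end{lemma}

\begin{pf}
Debye's expansion of $J_\nu$ \cite{Olver} gives, uniformly for $n/\nu$ in
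compact subsets of $(0,\infty)$,
\[
j_{\nu,n}=H(\nu,n-\tfrac14)+H_1(\nu,n-\tfrac14)+O(\nu^{-2}).
\]
Here $H(\nu,z)=\nu/\cos\theta$, with $\theta\in(0,\pi/2)$ defined by
$\tan\theta-\theta=\pi z/\nu$. The function $H_1$ is smooth and homogeneous of
degree $-1$. Differentiation gives $\nabla H=(\theta,\pi)/\sin\theta$. The
third derivatives of $H$ and the first derivatives of $H_1$ are $O(\nu^{-2})$.
Expanding about the midpoint $(\nu+\frac q2,\,n-\frac14-\frac a2)$, we find
\begin{equation}
\tilde K-K=\frac{q\theta-\pi a}{\sin\theta}+O(\nu^{-2}), \label{eq:dK}
\end{equation}
with $\theta$ evaluated at the midpoint.

The number $\beta=(\tan\alpha-\alpha)/\pi>0$ is irrational, since $\tan\alpha$
is algebraic and nonzero while $\pi$ is transcendental. For irrational $\beta$
and any real $x$, there are arbitrarily large integers $m$, and integers $n$,
with $|n-\beta m-x|<3/m$ (Theorem 440 of Ref.~\cite{HW}). For either class of
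$\nu$ we therefore obtain a sequence with
$n-\frac14-\frac a2-\beta(\nu+\frac q2)=O(1/\nu)$. Along it,
$\theta=\alpha+O(\nu^{-2})$ and $\nu/K\to\cos\alpha$. Equation~(\ref{eq:dK})
gives $\tilde K-K=O(K^{-2})$, which proves the first claim.

Write $u,\tilde u$ for the two radial functions. The first solves
$u''+[K^2-(\nu^2-\frac14)/r^2]u=0$ with $u(1)=0$ and $u'(1)=\sqrt2K$. Fix a
small $\eta>0$. For large $K$ the interval $[\cos\alpha+\eta,1]$ is away from
the turning point, and the WKB formula \cite{Olver} holds uniformly on it:
\[
u=-\sqrt{\frac{2}{P(r)\sin\alpha}}\,\sin\Phi(r)+o(1),\qquad
P=\sqrt{1-\frac{\cos^2\alpha}{r^2}},\qquad
\Phi=\int_r^1\sqrt{K^2-\frac{\nu^2}{x^2}}\,dx .
\]
The same formula holds for $\tilde u$ with its own phase $\tilde\Phi$. Putting
$\cos\phi=\cos\alpha/r$, we have
\[
\tilde\Phi-\Phi\to-q\int_r^1\frac{\cos\alpha\,dx}{x^2P(x)}=-q(\alpha-\phi).
\]
By the Riemann--Lebesgue lemma, the rapidly oscillating terms in $u\tilde u$,
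$u^2$ and $\tilde u^2$ drop out of integrals against bounded functions. On
this interval, $u\tilde u$ thus tends weakly to
$(-1)^a\cos(q\phi)/(P\sin\alpha)$, while $u^2$ and $\tilde u^2$ tend weakly to
$1/(P\sin\alpha)$.

The last function has integral $1$ over $[\cos\alpha,1]$. The norms of $u$ and
$\tilde u$ on $[0,\cos\alpha+\eta]$ therefore tend to zero when $K\to\infty$
and then $\eta\to0$. The substitution $dr/P=\cos\alpha\,d\phi/\cos^2\phi$ now
gives Eq.~(\ref{eq:lim}).
\end{pf}

\subsection{Decay of the threshold with frequency}

\begin{theorem}\label{th:disk}
In the uniform unit disk, write $g=\sum_qg_q(r)e^{iq\phi}$. Suppose that
$R_{q,a}[g_q]\ne0$ for some integers $0<a<q/2$. Then
$\tau_c(K)=O(K^{-7/3})$ along a sequence $K\to\infty$. In particular,
$\tau_c=0$.
\end{theorem}

\begin{pf}
We write $c,C$ for positive constants independent of $K$. Take the modes with
angular factors $e^{i\nu\phi}$ and $e^{i(\nu+q)\phi}$ from
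Lemma~\ref{lem:pair}, and label them $j,l$ so that $\lambda_j\le\lambda_l$.
For large $K$ we have $\lambda_l-\lambda_j\le C/K$ and $|G_{jl}|\ge c$.

The number of levels of the disk below $\lambda$ is
$\lambda/4-\sqrt\lambda/2+O(\lambda^{1/3})$ \cite{KF,CdV}. The interval
$[\lambda_j-K^{2/3},\lambda_l+K^{2/3}]$ therefore contains at most $CK^{2/3}$
levels. It follows that this interval contains a level-free gap of length at
least $c$ below $\lambda_j$, and another above $\lambda_l$. Let $N_1$ and
$N_2$ count the levels below these two gaps.

We apply Lemma~\ref{lem:cut} with $N=N_2$, for which $\rho\ge cK^{-2}$ and
$2\lambda_{N_2}\le(2K)^2$. We may assume $\tau_c(2K)>0$. For any positive
$\tau_0<\min\{\tau_c(2K),\rho/2\}$, the lemma gives $\lambda_j<\lambda_l$ and
$\kappa_m\le2/\tau_0$ for all $m\le N_2$.

Now sum $\kappa_m$ over $I=\{m>N_1:\lambda_m\le\lambda_j\}$, which has
$M\le CK^{2/3}$ elements. Pairs inside $I$ contribute at least $-M/2$, as in
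Theorem~\ref{th:bound}(c). Couplings to the levels below the lower gap
contribute at least $-CMK^2$. Couplings to the levels above $\lambda_j$
contribute nonnegative terms, and the term of the pair $j,l$ is at least
$cK^3$. Hence
\[
\frac{2}{\tau_0}\ge\frac{cK^3}{M}-CK^2-\frac12\ge c'K^{7/3}
\]
for large $K$ and some $c'>0$. Thus
$\min\{\tau_c(2K),\rho/2\}=O(K^{-7/3})$. Since $\rho\ge cK^{-2}$, the minimum
is $\tau_c(2K)$ for large $K$.
\end{pf}

The hypothesis is easy to check for $g=f(r)\Theta(\phi)$, where $f\ge0$ is
nondecreasing and not almost everywhere zero. Take $a=1$ and any $q\ge3$. In
Eq.~(\ref{eq:R}), the factor $\cos q\phi$ is odd about $\phi=\alpha/2$ and
negative beyond it. The remaining factor is nondecreasing, and strictly
increasing near $\alpha$. Hence
\begin{equation}
R_{q,1}[f]<0\qquad(q\ge3). \label{eq:neg}
\end{equation}
Theorem~\ref{th:disk} therefore applies unless $\Theta$ is a trigonometric
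polynomial of degree at most two.

This includes the graded $\RT$-symmetric disk in Fig.~4 of Ref.~\cite{GS},
whose angular profile is discontinuous. The threshold reported there can hold
only over a bounded range of frequencies. It also includes the polynomial
profile $g=r^3\sin3\phi$, which has both $\PT$ and $\RT$ symmetry, so sharp
interfaces are not required. The symmetry $\RT$ forbids couplings between
angular momenta that differ by an even number, but it allows the pairs of
Lemma~\ref{lem:pair} with odd $q$.

\section{3D sphere: coupled multiplets}

In a sphere, a profile that is odd under inversion has no matrix elements
within any multiplet. Couplings between different multiplets can still remove
the threshold.

\begin{theorem}\label{th:ball}
In the uniform unit ball in three dimensions, write $g=\sum g_{LM}(r)Y_{LM}$.
If $R_{L,a}[g_{LM}]\ne0$ for some $L,M$ and some integer $0<a<L/2$, then
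$\tau_c=0$.
\end{theorem}

\begin{pf}
The modes are $r^{-1}u_{\ell+1/2,n}(r)Y_{\ell m}$. Lemma~\ref{lem:pair} with
$q=L$ gives two multiplets, with angular momenta $\ell$ and $\ell+L$, whose
levels differ by $O(1/K)$. Here $\ell$ is of order $K$. By Gaunt's formula and
the orthogonality of the $3j$ symbols, their couplings satisfy
\[
\sum_{m,m'}|G_{mm'}|^2\ge\frac{(2\ell+1)(2\ell+2L+1)}{4\pi}
\begin{pmatrix}\ell&L&\ell+L\\0&0&0\end{pmatrix}^{2}
\left|\int_0^1g_{LM}\,u\tilde u\,dr\right|^2 .
\]
The squared $3j$ symbol equals
$\binom{2L}{L}\binom{2\ell}{\ell}\big/
\big[(2\ell+2L+1)\binom{2\ell+2L}{\ell+L}\big]$,
which is of order $1/\ell$. By Eq.~(\ref{eq:lim}) the sum is at least $cK$.

Suppose $\tau_c>0$. By Theorem~\ref{th:bound}(b) the two levels are distinct.
Let $N$ count the modes at or below the lower one. The left side of
Eq.~(\ref{eq:sum}) is then at least $cK^4$, while $N=O(K^3)$ by Weyl's law.
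This is a contradiction.
\end{pf}

By Eq.~(\ref{eq:neg}), the theorem covers every profile
$f(r)\Theta(\theta,\phi)$ with $f$ as above and with $\Theta$ containing a
spherical harmonic of degree at least three.

\section{Discussion and conclusions}

Our results leave the selection rules of Ref.~\cite{GS} intact as statements
about individual multiplets. What fails is the step from a threshold for each
multiplet to a common threshold for all of them. The factor $k^2$ multiplying
$g$ in Eq.~(\ref{eq:H}) matters here. For a frequency-independent imaginary
potential in a Schr\"odinger equation, finite thresholds do occur in one
dimension \cite{CGS} and have been found in separable two-dimensional models
\cite{APJ}. A physical gain medium has a finite bandwidth, so $\tau_c(K)$ is
closer to experiment than $\tau_c$. Theorem~\ref{th:disk} shows that it can
fall faster than the mean relative level spacing, which is of order $K^{-2}$.

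Small thresholds caused by close pairs of levels are familiar from disordered
chains \cite{Bendix}. Subharmonicity in a coupling constant, with exceptional
sets of capacity zero, was used by Christiansen \cite{Chr} to count scattering
resonances. The new step here is to treat the interval of real spectrum as a
slit in the plane of the coupling constant. This turns reality of the spectrum
into a sharp constraint on a hermitian problem.

Several questions remain open. We do not know whether the exceptional set in
Theorem~\ref{th:step}(b) is empty. Theorems~\ref{th:rect}--\ref{th:ball} give
complex eigenvalues for values of $\tau$ accumulating at zero, and we have not
shown that they occur for every small $\tau$. The exponent $7/3$ is not
claimed to be optimal. Profiles such as $f(r)\sin\phi$ in the disk do not
satisfy our ray condition, and we have not excluded that some smooth medium
with $d\ge2$ has $\tau_c>0$.

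In summary, a real spectrum over an interval of gain and loss bounds the
curvature of every hermitian level, by Eq.~(\ref{eq:main}). This bound and the
maximum principle behind it rule out a finite threshold for all piecewise
constant cavities, for all uniform rectangles, and for the symmetry-protected
disks and the spheres treated above. Degeneracy is therefore not necessary for
thresholdless breaking of the entire spectrum, and no discrete symmetry
suffices to prevent it.

\end{document}
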